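# A short proof of the sharp bounds for the fractional Kolmogorov kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp two-sided bounds for the fundamental solution of $\partial_t+v\cdot\nabla_x+(-\Delta_v)^s$, which are due to Grube in dimension one and to Hou and Zhang in all dimensions. The kernel is an average of Gaussians with a random $2\times2$ covariance matrix. An elementary inequality for that matrix, averaged with Mecke's formula, gives both bounds for all $s\in(0,1)$ and all dimensions.

## 1. Introduction

Let $d\ge1$ and $s\in(0,1)$. The fundamental solution $p_s(t,x,v)$ of

$$\partial_t f+v\cdot\nabla_x f+(-\Delta_v)^s f=0\qquad\text{in }(0,\infty)\times\mathbb R^d\times\mathbb R^d$$

is the inverse Fourier transform of $(\xi,\phi)\mapsto\exp\big(-\int_0^t|\phi+u\xi|^{2s}du\big)$. By scaling, it suffices to study $t=1$. Write

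$$z=(x,v),\qquad I=[-\tfrac12,\tfrac12],\qquad \beta=d+2s,\qquad k(z)=p_s\big(1,x+\tfrac v2,v\big).$$

The substitution $\eta=\phi+\xi/2$ gives

$$k(z)=\frac1{(2\pi)^{2d}}\int_{\mathbb R^{2d}} e^{i(x\cdot\xi+v\cdot\eta)}\exp\Big(-\int_I|\eta+u\xi|^{2s}\,du\Big)\,d\xi\,d\eta. \tag{1}$$

The integral over $I$ is continuous in $(\xi,\eta)$, homogeneous of degree $2s$, and positive away from the origin. Hence (1) converges absolutely and $k$ is bounded.

Throughout, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and $s$.

**Theorem.** *For all $x,v\in\mathbb R^d$, with $\delta=\min_{u\in I}|x-uv|$,*

$$k(z)\ \asymp\ \frac1{(1+|z|)^{\beta}}\int_I\frac{du}{(1+|x-uv|)^{\beta}}\ \asymp\ \frac1{(1+|x|+|v|)^{\beta+1}\,(1+\delta)^{\beta-1}}. \tag{2}$$

*In particular, for $d=1$ we have $2\delta=(2|x|-|v|)_+$, and so*

$$p_s\big(1,x+\tfrac v2,v\big)\asymp\frac1{(1+|x|+|v|)^{2+2s}}\,\frac1{\big(1+(2|x|-|v|)_+\big)^{2s}}. \tag{3}$$

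### Known proofs

Estimate (3) is the main theorem of Grube [4, Theorem 1.1]. His proof deforms contours in (1) to find the asymptotics of $k$ along every path to infinity, and then shows that all the limiting constants are positive. It distinguishes five cases for $s$ and uses Meijer $G$-functions.

Independently, Hou and Zhang [5] proved (2) in all dimensions. Theirs is the simplest complete proof I know of. Following Watanabe [10], they split the underlying Lévy process into small and large jumps, and then:

1. prove by Fourier analysis that the small-jump density decays rapidly;
2. prove a separate lower bound for that density;
3. estimate the large-jump law from both sides, using a series over the number of jumps;
4. convolve the two parts.

Auscher and Niebel [2] recently gave an analytic proof of the upper bound, which combines a small/large jump decomposition with the methods of Nash and Davies. They also remark in [1] that the case $d=1$ can be recovered from results on Lévy measures. Both [5] and [2] cover more general jump kernels, which are not treated here.

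### What is new

The estimate is known, and the contribution is the proof. It needs none of the four steps above, no contour integration, and no case distinction in $s$ or $d$. It quotes no heat kernel estimate, not even the classical one for $(-\Delta)^s$. Beyond calculus and linear algebra, it uses only two textbook identities for Poisson processes.

The new ingredient is Lemma 1, which bounds a correlated Gaussian from both sides by weighted sums of uncorrelated ones. The surrounding ideas are classical. Writing a stable law as a Gaussian mixture goes back to Bochner's subordination [3] and to LePage's series (see [9, Chapter 3]). It has been used for density problems in, for example, [7, 11]. Selecting a jump with probability proportional to its size is the size-biased sampling of [8].

## 2. The kernel is a Gaussian mixture

Let $\Pi=\{(u_i,r_i)\}$ be a Poisson point process on $I\times(0,\infty)$ with intensity

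$$m(du\,dr)=\kappa\, r^{-1-s}\,du\,dr,\qquad \kappa=s/\Gamma(1-s).$$

We use the formula for the Laplace functional and Mecke's formula [6, Theorems 3.9 and 4.1]. They state that, for nonnegative measurable $h$ and $F$,

$$\mathbb E\exp\Big(-\sum_{w\in\Pi}h(w)\Big)=\exp\Big(-\int(1-e^{-h})\,dm\Big), \tag{L}$$

$$\mathbb E\sum_{w\in\Pi}F(w,\Pi)=\int\mathbb E\,F\big(w,\Pi\cup\{w\}\big)\,m(dw). \tag{M}$$

Since $\kappa\int_0^\infty(1-e^{-\lambda r})r^{-1-s}dr=\lambda^s$, formula (L) gives

$$\mathbb E\exp\Big(-\sum_i r_if(u_i)\Big)=\exp\Big(-\int_I f(u)^s\,du\Big)\qquad\text{for measurable }f\ge0. \tag{4}$$

For $u\in I$ define

$$S=\sum_i r_i,\qquad A_u=\sum_i r_i(u_i-u)^2,\qquad \Sigma=\sum_i r_i\begin{pmatrix}u_i^2&u_i\\ u_i&1\end{pmatrix}.$$

Then $A_u\le S$. By (4), for $\lambda>0$,

$$\mathbb E\,e^{-\lambda S}=e^{-\lambda^s},\qquad \mathbb E\,e^{-\lambda A_u}=e^{-a_u\lambda^s},\qquad a_u=\int_I|t-u|^{2s}dt\in[\tfrac1{12},1]. \tag{5}$$

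Letting $\lambda\to0$ shows that $S<\infty$ almost surely. The sets $\{u<0\}$ and $\{u>0\}$ both have infinite $m$-measure, so almost surely the $u_i$ are not all equal. Thus, almost surely, $\Sigma$ is positive definite and $A_u>0$ for all $u$.

From now on fix $z=(x,v)$, and put

$$Q=\sum_{j=1}^d(x_j,v_j)\,\Sigma^{-1}(x_j,v_j)^{\top},\qquad G=(\det\Sigma)^{-d/2}e^{-Q/4}.$$

By (4) with $f(u)=|\eta+u\xi|^2$,

$$\exp\Big(-\int_I|\eta+u\xi|^{2s}du\Big)=\mathbb E\exp\Big(-\sum_{j=1}^d(\xi_j,\eta_j)\,\Sigma\,(\xi_j,\eta_j)^{\top}\Big).$$

Insert this into (1). Fubini's theorem applies because (1) converges absolutely, and the Gaussian integral gives

$$k(z)=(4\pi)^{-d}\,\mathbb E\,G. \tag{6}$$

## 3. Two lemmas

The first lemma is deterministic. For $u\in I$ let

$$N_u=\frac{|x-uv|^2}{A_u}+\frac{|v|^2}{S}.$$

**Lemma 1.** *If $S<\infty$ and $\Sigma$ is positive definite, then*

$$\sum_{i:\ r_i\ge\frac34S}\frac{r_i}{S}\,\frac{e^{-N_{u_i}/2}}{(SA_{u_i})^{d/2}}\ \le\ G\ \le\ 2^{d/2}\sum_i\frac{r_i}{S}\,\frac{e^{-N_{u_i}/8}}{(SA_{u_i})^{d/2}}.$$

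*Proof.* For $u\in I$, the shear $T=\begin{pmatrix}1&-u\\0&1\end{pmatrix}$ maps $(x_j,v_j)$ to $(x_j-uv_j,v_j)$, and

$$M:=T\Sigma T^{\top}=\begin{pmatrix}A_u&B_u\\ B_u&S\end{pmatrix},\qquad B_u=\sum_i r_i(u_i-u).$$

Let $D=\operatorname{diag}(A_u,S)$ and $\rho_u=|B_u|/\sqrt{SA_u}<1$. Then $(1-\rho_u)D\le M\le2D$ as quadratic forms. Inverting these inequalities, and using $\Sigma^{-1}=T^{\top}M^{-1}T$ and $\det T=1$, we get

$$\frac{N_u}2\le Q\le\frac{N_u}{1-\rho_u},\qquad \det\Sigma\le SA_u\qquad\text{for every }u\in I. \tag{7}$$

*Upper bound.* By Lagrange's identity,

$$2\det\Sigma=\sum_{i,l}r_ir_l(u_i-u_l)^2=\sum_i\frac{r_i}S\,SA_{u_i}.$$

The weights $r_i/S$ sum to one, so Jensen's inequality gives

$$(2\det\Sigma)^{-d/2}\le\sum_i\frac{r_i}S\,(SA_{u_i})^{-d/2}.$$

Multiply by $e^{-Q/4}$ and use $Q\ge N_{u_i}/2$ in the $i$-th term.

*Lower bound.* At most one index $i$ satisfies $r_i\ge\frac34S$. Suppose there is one. The $i$-th term of $B_{u_i}$ vanishes, so Cauchy–Schwarz gives

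$$B_{u_i}^2\le (S-r_i)A_{u_i}\le\tfrac14SA_{u_i}.$$

Hence $\rho_{u_i}\le\frac12$, and (7) yields $G\ge(SA_{u_i})^{-d/2}e^{-N_{u_i}/2}$. It remains to note that $r_i/S\le1$. ∎

The second lemma consists of two simple estimates for the positive stable variables $A_u$ and $S$.

**Lemma 2.** *There is $K=K(s)\ge1$ such that, for all $u\in I$, $y\in\mathbb R^d$ and $\tau\ge1$,*

$$\text{(a)}\quad \mathbb E\Big[A_u^{-d/2}e^{-|y|^2/(16A_u)}\Big]\lesssim(1+|y|)^{-\beta},\qquad\quad \text{(b)}\quad \mathbb P\big(\tau\le A_u\le S\le K\tau\big)\gtrsim\tau^{-s}.$$

*Proof.* (a) By (5), the expectation is at most

$$\mathbb E\,A_u^{-d/2}=\frac1{\Gamma(d/2)}\int_0^\infty\lambda^{d/2-1}e^{-a_u\lambda^s}\,d\lambda\lesssim1.$$

For $y\neq0$, apply the inequality $t^{-d/2}e^{-1/(16t)}\lesssim1-e^{-t}$, valid for all $t>0$, with $t=A_u/|y|^2$. By (5), the expectation is then also

$$\lesssim|y|^{-d}\,\mathbb E\big[1-e^{-A_u/|y|^2}\big]\le|y|^{-d-2s}.$$

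(b) We have $A_u\ge\tau$ as soon as $\Pi$ has a point in the set $\{(t,r):|t-u|\ge\frac14,\ r\ge16\tau\}$. This set has $m$-measure at least $c\tau^{-s}$, with $c=c(s)>0$. Since $\tau\ge1$,

$$\mathbb P(A_u\ge\tau)\ge1-e^{-c\tau^{-s}}\ge c'\tau^{-s},\qquad c'=1-e^{-c}.$$

On the other hand, Markov's inequality and (5) give

$$\mathbb P(S>K\tau)\le2\,\mathbb E\big[1-e^{-S/(K\tau)}\big]\le2K^{-s}\tau^{-s}.$$

Choose $K$ with $2K^{-s}\le c'/2$ and subtract. ∎

## 4. Proof of the theorem

Take expectations in Lemma 1, and use (6) and Mecke's formula (M). The key observation is that **adding a point $(u,r)$ to $\Pi$ replaces $S$ by $S+r$ and leaves $A_u$ unchanged.** In particular, the condition $r_i\ge\frac34S$ becomes $r\ge3S$. Writing $y=x-uv$ and

$$\Phi_\theta(u,r)=\frac{r^{-s}}{A_u^{d/2}\,(S+r)^{1+d/2}}\exp\Big(-\theta\Big[\frac{|y|^2}{A_u}+\frac{|v|^2}{S+r}\Big]\Big),$$

we obtain

$$\int_I\mathbb E\int_{3S}^\infty\Phi_{1/2}(u,r)\,dr\,du\ \lesssim\ k(z)\ \lesssim\ \int_I\mathbb E\int_0^\infty\Phi_{1/8}(u,r)\,dr\,du. \tag{8}$$

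We first deduce the first comparison in (2), and then evaluate the integral over $I$.

**Upper bound.** For $|z|\le1$, the middle expression in (2) is comparable to $1$ and $k$ is bounded. So let $|z|\ge1$. Since $A_u\le S+r$ and $|z|^2\le2(|y|^2+|v|^2)$,

$$\frac18\Big[\frac{|y|^2}{A_u}+\frac{|v|^2}{S+r}\Big]\ge\frac{|y|^2}{16A_u}+\frac{|z|^2}{32(S+r)}.$$

Using $e^{-t/32}\lesssim(1+t)^{-1-d/2}$ with $t=|z|^2/(S+r)$, and then $S\ge0$, we get

$$\Phi_{1/8}(u,r)\lesssim A_u^{-d/2}e^{-|y|^2/(16A_u)}\cdot\frac{r^{-s}}{(r+|z|^2)^{1+d/2}}.$$

By Lemma 2(a), the first factor has expectation $\lesssim(1+|y|)^{-\beta}$. The second factor is deterministic. Its integral over $r>0$ converges because $0<s<1$, and by scaling it equals a constant times $|z|^{-\beta}$. Hence (8) gives

$$k(z)\lesssim(1+|z|)^{-\beta}\int_I(1+|x-uv|)^{-\beta}\,du.$$

**Lower bound.** Fix $u\in I$ and put

$$\tau=(1+|y|)^2,\qquad R=3K\tau+|v|^2\lesssim(1+|z|)^2.$$

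On the event $\{\tau\le A_u\le S\le K\tau\}$ we have $|y|^2\le A_u\le K\tau$ and $R\ge3S$. On this event, every $r\ge R$ satisfies $|v|^2\le S+r\le2r$, so that

$$\Phi_{1/2}(u,r)\gtrsim\tau^{-d/2}\,r^{-1-\beta/2}.$$

By Lemma 2(b),

$$\mathbb E\int_{3S}^\infty\Phi_{1/2}(u,r)\,dr\ \gtrsim\ \tau^{-s}\,\tau^{-d/2}\,R^{-\beta/2}\ \gtrsim\ (1+|y|)^{-\beta}(1+|z|)^{-\beta}.$$

Integrating over $u\in I$ and using (8) completes the proof of the first comparison in (2).

**The integral over $I$.** Choose $u_0\in I$ with $|x-u_0v|=\delta$. For $u\in I$ we have $\delta\le|x-uv|$, and therefore $|u-u_0||v|\le2|x-uv|$. Together with the triangle inequality, this gives

$$|x-uv|\le\delta+|u-u_0||v|\le3|x-uv|.$$

The point $u_0$ divides $I$ into two intervals, and the longer one has length between $\frac12$ and $1$. With $b=1+\delta$, it follows that

$$\int_I\frac{du}{(1+|x-uv|)^\beta}\asymp\int_0^1\frac{dt}{(b+t|v|)^\beta}\asymp\frac{b^{1-\beta}}{b+|v|}.$$

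For the last step, if $|v|\le b$ then both sides are comparable to $b^{-\beta}$. If $|v|>b$, the middle integral equals $b^{1-\beta}|v|^{-1}\int_0^{|v|/b}(1+t)^{-\beta}dt$, which is comparable to $b^{1-\beta}|v|^{-1}$ because $\beta>1$.

Finally, $|x|-\frac12|v|\le\delta\le|x|$, so $b+|v|\asymp1+|x|+|v|\asymp 1+|z|$. This proves the second comparison in (2), and with it (3). ∎

## References

1. P. Auscher and L. Niebel, *Kinetic Sobolev spaces*, arXiv:2603.17491 (2026).
2. P. Auscher and L. Niebel, *Existence and upper bounds of fundamental solutions to kinetic equations with rough non-local diffusion*, arXiv:2610.06214 (2026).
3. S. Bochner, *Diffusion equation and stochastic processes*, Proc. Nat. Acad. Sci. USA 35 (1949), 368–370.
4. F. Grube, *Pointwise estimates of the fundamental solution to the fractional Kolmogorov equation*, arXiv:2411.00687 (2024).
5. H. Hou and X. Zhang, *Heat kernel estimates for nonlocal kinetic operators*, Probab. Theory Related Fields (2026); arXiv:2410.18614.
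6. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
7. X. Liu, C. Ren and M. Wu, *The non-Gaussian to Gaussian transition: pointwise heat kernel estimates and optimal convergence rates*, arXiv:2603.14502 (2026).
8. M. Perman, J. Pitman and M. Yor, *Size-biased sampling of Poisson point processes and excursions*, Probab. Theory Related Fields 92 (1992), 21–39.
9. G. Samorodnitsky and M. S. Taqqu, *Stable Non-Gaussian Random Processes*, Chapman & Hall, 1994.
10. T. Watanabe, *Asymptotic estimates of multi-dimensional stable densities and their applications*, Trans. Amer. Math. Soc. 359 (2007), 2851–2879.
11. X. Zhang, *Densities for SDEs driven by degenerate α-stable processes*, Ann. Probab. 42 (2014), 1885–1910.
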